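# Super Bell Polynomials and the Classification of Supersymmetric Equations of KdV Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which equations $S_1\cdots S_nF(D)\,\tau\cdot\tau=0$, built from super Bell polynomials, have multi-soliton solutions with free fermionic parameters. Here $F$ is a differential or differential-difference operator of any order in any number of variables, and its dispersion variety is assumed to have a component that is not flat. For $n\ge2$ supersymmetries there are no three-soliton solutions on such a component. For $n=1$ they exist exactly when $F$ is an odd power of one of four explicit operators. Four-soliton solutions exist exactly when this power is one, and then there are Pfaffian $N$-soliton solutions for all $N$. A single identity gives a bilinear Bäcklund transformation for all four equations.

## 1. Introduction

Supersymmetry couples a bosonic field to a fermionic partner, and many soliton equations remain integrable under such a coupling. The basic example is the supersymmetric KdV equation [1, 2]. Its bilinear form is $S(D_t+D_x^3)\tau\cdot\tau=0$ [3, 4], and it has multi-soliton solutions with unconstrained odd parameters [5, 6]. Supersymmetric Ito and Boiti–Leon–Manna–Pempinelli (BLMP) equations [7, 8] and semi-discrete KdV equations [9, 10] have also been studied by bilinear and Darboux methods.

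Bell polynomials translate between nonlinear equations and their bilinear forms [11]. Fan and Hon [12] carried this dictionary to superspace and proposed it as a systematic route to integrability. They write an equation as a combination of super $P$-polynomials and split a two-field condition into a Bäcklund transformation. Among equations with one tau function they carried this out for the supersymmetric KdV equation, recovering the transformation of [13]. They did not determine which other combinations are integrable, and they asked for a discrete version of the method.

For bosonic equations the corresponding classification problem goes back to Hietarinta [14]. The closest supersymmetric result is due to Delisle and Jaouadi [15]. For polynomials in two variables and one supersymmetry, they reduced the existence of three-supersoliton solutions to eight conditions and showed that only part of Hietarinta's list survives. On the bosonic side, Shi [16] proved the $N$-soliton conditions for $L(D_t+D_x^3)$ with $L$ linear. He also proved that four solitons fail for $L(D_t+D_x^3)^d$ with odd $d\ge3$, as conjectured for $L=D_x$ in [17]. In [18] he derived all soliton conditions from the three-soliton condition for several large classes of bosonic symbols.

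In this paper we solve the supersymmetric problem with no bound on the order or the dimension, with no irreducibility assumption, and with difference operators allowed. Apart from symbols whose dispersion variety is entirely flat, the only equations with four-supersoliton solutions are $Sf(D)\tau\cdot\tau=0$, where

$$
\begin{aligned}
&\text{(I)} && f=D_t+D_x^3,\\
&\text{(II)} && f=D_t+\sinh D_u,\\
&\text{(III)} && f=D_x\cosh D_u-\sinh D_u,\\
&\text{(IV)} && f=\sinh D_u\cosh D_z-c\cosh D_u\sinh D_z,\qquad c\ne0,\pm1 .
\end{aligned}\tag{1.1}
$$

In each line the two operators are linearly independent linear combinations of the original Hirota derivatives. We do not claim that each equation is new by itself. The new results are the completeness of the list, the passage from four supersolitons to arbitrarily many, the obstruction for extended supersymmetry, and the uniform construction of solitons and Bäcklund transformations.

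Section 2 fixes the notation. Section 3 reduces the three-supersoliton condition to one functional equation and solves it. Section 4 constructs the $N$-supersoliton solutions and completes the classification (Theorem 7). Section 5 treats Bäcklund transformations and Lax pairs, and Section 6 lists what remains open.

## 2. Bilinear operators and Bell polynomials on a semi-discrete superspace

Let $X$ consist of $r\ge1$ continuous and $s\ge0$ integer variables, and put $m=r+s$. Let $\theta_1,\dots,\theta_n$ be odd variables, $n\geq1$, with covariant derivatives

$$\mathcal D_j=\partial_{\theta_j}+\theta_j\,\ell_j(\partial),\qquad \mathcal D_j^2=\ell_j(\partial).$$

Each $\ell_j$ is a nonzero linear form in the continuous derivatives. The super Hirota operator is $S_j=\mathcal D_j-\mathcal D_j'$, so that $S_ja\cdot b=(\mathcal D_ja)b-a\,\mathcal D_jb$ for even $a$. When $n=1$ we drop the index.

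The wave vector $p$ of $e^{p\cdot X}$ lies in the algebraic group

$$\mathbb G=\mathbb C^r\times(\mathbb C/2\pi i\mathbb Z)^s\cong\mathbb C^r\times(\mathbb C^*)^s,$$

which we write additively. A *symbol* is a regular function $F$ on $\mathbb G$. It is polynomial in the first $r$ coordinates and a Laurent polynomial in the exponentials of the others. For an integer variable $\nu$ we put $e^{D_\nu}a\cdot b=a(\nu+1)b(\nu-1)$. Then

$$F(D)\,e^{p\cdot X}\cdot e^{p'\cdot X}=F(p-p')\,e^{(p+p')\cdot X}.$$

**Definition 1.** For even invertible $\tau,\tilde\tau$ put $v=\ln(\tilde\tau/\tau)$ and $w=\ln(\tilde\tau\tau)$, and define

$$\mathcal Y_F(v,w)=\frac{F(D)\tilde\tau\cdot\tau}{\tilde\tau\tau},\qquad
\mathcal Y_{F,\theta}(v,w)=\frac{S_1\cdots S_nF(D)\tilde\tau\cdot\tau}{\tilde\tau\tau},\qquad
P_{F,\theta}(q)=\mathcal Y_{F,\theta}(0,q).$$

For monomial $F$ these are the super Bell polynomials of [12, Theorem 5]. For a shift, $\mathcal Y_F$ is the generating function $\exp[(\sinh\partial_\nu)v+(\cosh\partial_\nu-1)w]$ of the binary Bell polynomials.

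We study the equation $P_{F,\theta}(q)=0$. With $q=2\ln\tau$ it reads

$$S_1\cdots S_nF(D)\,\tau\cdot\tau=0.\tag{2.1}$$

We assume $F\neq0$ and $F(-p)=(-1)^nF(p)$, since the part of the other parity contributes nothing.

**Definition 2.** An irreducible component $V$ of $\{F=0\}\subset\mathbb G$ is *flat* if it is a coset of a subgroup, and *curved* otherwise.

For polynomial $F$, the curved components correspond to the irreducible factors of degree at least two. If the tangent hyperplane of $V$ were constant, the stabilizer of $V$ would have dimension $m-1$ and $V$ would be flat. Hence a curved $V$ has three properties:

- No $\ell_j$ is constant on $V$.
- The stabilizer $U=\{b\in\mathbb G:V+b=V\}$ has dimension at most $m-2$.
- For every component $W$ and every integer $j\ne0$, the map $V\times W\to\mathbb G$, $(p,p')\mapsto jp+p'$, is dominant. Indeed, its differential is onto wherever the two tangent hyperplanes differ.

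**Definition 3.** Put $g_i=\exp(p_i\cdot X+\sum_j\theta_j\zeta_{ij})$, where the $\zeta_{ij}$ are independent odd constants. Equation (2.1) *has $N$ supersolitons on $V$* if, for generic $p_1,\dots,p_N\in V$, it has a solution

$$\tau=\sum_{I\subset\{1,\dots,N\}}A_I\prod_{i\in I}\alpha_ig_i,\qquad A_\emptyset=A_{\{i\}}=1,$$

identically in the amplitudes $\alpha_i$. The $A_I$ may be any even elements of the Grassmann algebra generated by the $\theta$'s and $\zeta$'s.

Setting $\alpha_N=0$ shows that $N$ supersolitons imply $N-1$.

Let $n=1$. Put $l_i=\ell(p_i)$ and $\xi_i=\zeta_i+\theta l_i$, so that $\mathcal Dg_i=\xi_ig_i$ and $\mathcal D\xi_i=l_i$. Define

$$\sigma_{ij}=\frac{l_i-l_j-2\xi_i\xi_j}{l_i+l_j},\qquad \omega_{ij}=\sigma_{ij}g_ig_j .$$

This is the fermionic interaction factor of [5], written in the variables $\xi_i$. Differentiating gives

$$\mathcal D\omega_{ij}=(\xi_i-\xi_j)g_ig_j=Sg_i\cdot g_j.\tag{2.2}$$

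Introduce an index $\star$ with $\omega_{i\star}=g_i$. For a list $I$, write $(I)=\operatorname{Pf}(I)$ if its length is even and $(I)=\operatorname{Pf}(I,\star)$ if its length is odd. Thus

$$(1)=g_1,\qquad (12)=\omega_{12},\qquad (123)=\omega_{12}g_3+\omega_{23}g_1+\omega_{31}g_2 .$$

We shall also use the following fact. Let $a$ and $b$ be even Grassmann multiples of $e^{p\cdot X}$ and $e^{p'\cdot X}$, with $b$ invertible. Then

$$a\mapsto Sa\cdot b\ \text{ is injective if }\ \ell(p-p')\ne0.\tag{2.3}$$

This holds because $Sa\cdot b=b^2\mathcal D(a/b)$ and $\mathcal D^2(a/b)=\ell(p-p')\,a/b$.

## 3. The three-supersoliton condition

Throughout this section $V$ is curved. For generic $p_i\in V$ the numbers

$$a_{ij}=-\frac{F(p_i-p_j)}{F(p_i+p_j)}$$

are then finite and nonzero.

### 3.1. Reduction to one functional equation

**Theorem 1.** *Let $n=1$. Equation (2.1) has three supersolitons on $V$ if and only if*

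$$F(p_1+p_2+p_3)F(p_1-p_3)F(p_2-p_3)=F(p_1+p_2-p_3)F(p_1+p_3)F(p_2+p_3)\tag{3.1}$$

*for all $p_1,p_2,p_3\in V$.*

*Proof.* Expand (2.1) in the amplitudes. If at most one $\alpha_i$ occurs to the first power in a monomial, its coefficient contains $F(p_i)$ or $F(0)$ and vanishes.

By (2.2) and (2.3), the coefficient of $\alpha_i\alpha_j$ vanishes exactly when $A_{ij}=a_{ij}\sigma_{ij}$.

From (2.2) we obtain

$$\mathcal D(123)=\omega_{12}\mathcal Dg_3+\omega_{23}\mathcal Dg_1+\omega_{31}\mathcal Dg_2,
\qquad S(123)\cdot g_1=S\omega_{12}\cdot\omega_{13}.$$

So, again by (2.3), the coefficient of $\alpha_1^2\alpha_2\alpha_3$ vanishes exactly when

$$A_{123}g_1g_2g_3=a_{12}a_{13}a_{23}\,(123).$$

This expression is symmetric, so it also cancels the two permuted monomials.

Only $\alpha_1\alpha_2\alpha_3$ remains. Its coefficient vanishes exactly when

$$\gamma_0\Xi_0+\gamma_1\Xi_1+\gamma_2\Xi_2+\gamma_3\Xi_3=0,\tag{3.2}$$

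where

$$
\begin{aligned}
\gamma_0&=F(p_1+p_2+p_3)\,a_{12}a_{13}a_{23}, & \Xi_0&=\xi_3\sigma_{12}+\xi_1\sigma_{23}+\xi_2\sigma_{31},\\
\gamma_3&=F(p_1+p_2-p_3)\,a_{12}, & \Xi_3&=\xi_1-\xi_2-\xi_3\sigma_{12},
\end{aligned}
$$

and the terms with indices 1 and 2 follow by cyclic permutation. Note that $\Xi_0=-\Xi_1-\Xi_2-\Xi_3$.

We claim that $\Xi_1,\Xi_2,\Xi_3$ are linearly independent. Write a relation as

$$b_1(l_2+l_3)\Xi_1+b_2(l_3+l_1)\Xi_2+b_3(l_1+l_2)\Xi_3=0.$$

The coefficient of $\xi_3$ gives $l_1(b_2-b_3)+l_2(b_3-b_1)=l_3(b_1-b_2)$. Together with its cyclic versions, this forces each of the three products to vanish, so $b_1=b_2=b_3$. The coefficient of $\xi_1\xi_2\xi_3$ gives $b_1+b_2+b_3=0$. This proves the claim.

Hence (3.2) means $\gamma_0=\gamma_1=\gamma_2=\gamma_3$. The equality $\gamma_0=\gamma_3$ is (3.1), and the other two are its permutations. $\square$

**Theorem 2.** *If $n\ge2$, equation (2.1) does not have three supersolitons on $V$.*

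*Proof.* On the coefficient of $e^{p\cdot X}$, the operator $\mathcal D_j$ acts as $\partial_{\theta_j}+\theta_j\ell_j(p)$. It therefore involves only the $j$-th factor of the graded tensor product $\bigotimes_j\Lambda[\theta_j,\zeta_{1j},\zeta_{2j},\zeta_{3j}]$.

The injective maps and the identities used in the preceding proof hold in each factor. Their tensor products determine $A_{ij}$ and $A_{123}$ uniquely, with each Grassmann factor replaced by the product of its $n$ copies. Condition (3.2) becomes

$$\sum_{i=0}^3\gamma_i\,\Xi_i^{(1)}\otimes\cdots\otimes\Xi_i^{(n)}=0 .$$

Substitute $\Xi_0^{(j)}=-\Xi_1^{(j)}-\Xi_2^{(j)}-\Xi_3^{(j)}$. The coefficient of $\Xi_1^{(1)}\otimes\Xi_2^{(2)}\otimes\cdots\otimes\Xi_2^{(n)}$ is $\pm\gamma_0$. But $\gamma_0\neq0$ generically, because $V+V$ is dense in $\mathbb G$. $\square$

From now on $n=1$.

### 3.2. The geometry of the dispersion variety

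**Theorem 3.** *Suppose (3.1) holds on $V$. Then $V$ is the whole zero set of $F$, and $\dim U=m-2$. Moreover, a generic point of $\mathbb G'=\mathbb G/U$ is the sum of exactly one unordered pair of points of the curve $\Gamma=V/U$.*

*Proof.* Let $W$ be any component of $\{F=0\}$. The maps

$$V\times V\ni(p_1,p_2)\mapsto p_1+p_2,\qquad V\times W\ni(p_3,p_4)\mapsto p_4-p_3$$

are dominant. Choose a dense open set $\mathbb G^0\subset\mathbb G$ over which both are flat morphisms and surjective. Let $Z$ be an irreducible component of their fibre product over $\mathbb G^0$. Then $\dim Z=3m-4$, and $Z$ dominates both $V\times V$ and $V\times W$.

On $Z$ we have $p_1+p_2+p_3=p_4$, so the left side of (3.1) vanishes. The factor $F(p_1+p_2-p_3)=F(p_4-2p_3)$ does not vanish identically on $Z$. After exchanging $p_1$ and $p_2$ if necessary, we conclude that $F(p_1+p_3)=0$ on $Z$.

The image of $Z$ under $(p_1,p_3)$ therefore lies in a proper subvariety of $V\times V$ and has dimension at most $2m-3$. Its fibres embed in $V\cap(W-p_1-p_3)$ and have dimension at most $m-1$. Since $\dim Z=3m-4$, both bounds are attained. Hence

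$$V+p_1+p_3=W\quad\text{on }Z.$$

Thus $W=V+p_*$ for a fixed $p_*$, and $p_1+p_3\in p_*+U$ on $Z$. The pairs $(p_1,p_3)$ with this property form a set of dimension at most $m-1+\dim U$. So $2m-3\le m-1+\dim U$, which gives $\dim U=m-2$.

Also $p_*-p_3\in p_1+U\subset V$ for generic $p_3\in V$, so $p_*-V=V$. This condition determines $p_*$ modulo $U$, independently of $W$. Taking $W=V$ shows that $p_*\in U$. Hence every component $W$ equals $V$.

Finally, fix $b\in\mathbb G^0$ and one representation $b=p_4-p_3$ with $p_3,p_4\in V$. Every representation $b=p_1+p_2$ gives a point of some $Z$. Therefore $\{p_1,p_2\}=\{-p_3,p_4\}$ modulo $U$. $\square$

### 3.3. The four normal forms

We regard each $f$ in (1.1) as a function of two of the coordinates $x,t,u,z$. Its zero set is parametrized as follows. The last column is used below.

| Type | Coordinates on $f=0$ | $(\beta_1,\beta_2)$ |
|---|---|---|
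| I | $x=k,\quad t=-k^3$ | $(0,0)$ |
| II | $t=-\dfrac{2k}{1-k^2},\quad e^{u}=\dfrac{1+k}{1-k}$ | $(1,1)$ |
| III | $x=k,\quad e^{2u}=\dfrac{1+k}{1-k}$ | $(1,0)$ |
| IV | $e^{2u}=\dfrac{1+ck}{1-ck},\quad e^{2z}=\dfrac{1+k}{1-k}$ | $(c^2,1)$ |

**Theorem 4.** *If (3.1) holds on $V$, then $F=c_0f^d$, where $c_0\ne0$, $d$ is odd and $f$ is one of the symbols (1.1).*

*Proof.* We study the Gauss map of $\Gamma$, an idea taken from the classical theory of Jacobians [19]. The group $\mathbb G'$ is a product of two factors, each $\mathbb C$ or $\mathbb C^*$. Since $F$ is odd, $\Gamma=-\Gamma$ and $0\in\Gamma$. The stabilizer of $\Gamma$ is trivial. Let $\varphi$ be its reduced equation.

*Step 1: $\Gamma$ is smooth and rational.* For $p\in\Gamma$, the equation $\varphi(p+b)=0$ says that $b=(p+b)+(-p)$ is a sum of two points of $\Gamma$. By Theorem 3, for generic $b$ the function $\varphi(\,\cdot+b)$ has two zeros on the normalization of $\Gamma$. They are simple, because a generic $b$ is a regular value of the addition map.

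Let $\eta\ne0$ be an invariant vector field. Choose generic points $b_j=\exp(\varepsilon_j\eta_j)$ with $\eta_j\to\eta$ and $\varepsilon_j\to0$. On the normalization, $\varepsilon_j^{-1}\varphi(\,\cdot+b_j)$ converges locally uniformly to $\partial_\eta\varphi$. The limit is not identically zero, because the stabilizer is trivial. By Hurwitz's theorem it has at most two zeros, counted with multiplicity.

Now take $\eta$ tangent to $\Gamma$ at a smooth point $p\neq-p$. Then $\partial_\eta\varphi$ vanishes at $p$, at $-p$ and at every singular point. So $\Gamma$ is smooth.

Let $\bar\Gamma$ be the smooth completion of $\Gamma$. By Theorem 3, $\operatorname{Sym}^2\bar\Gamma$ is birational to $\mathbb G'$ and so is rational. A nonzero holomorphic 1-form on $\bar\Gamma$ would induce one on this surface. Hence $\bar\Gamma=\mathbb P^1$. Choose the coordinate $k$ so that the origin is $k=0$ and $p\mapsto-p$ is $k\mapsto-k$.

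*Step 2: the invariant 1-forms.* They restrict to a two-dimensional space of forms $R(k^2)\,dk$ on $\Gamma$. The form that annihilates $\eta$ has the same zeros on $\Gamma$ as $\partial_\eta\varphi$, with the same multiplicities. A generic $\eta$ is tangent at some pair $\pm p$, so a generic form has exactly two zeros on $\Gamma$.

A generic form also has a pole at each point of $\bar\Gamma\setminus\Gamma$, because $\Gamma$ is closed in $\mathbb G'$. Its polar divisor therefore has degree four. This divisor is symmetric, avoids $k=0$ and has even order at infinity. So the space consists of the forms

$$\frac{(b_0+b_1k^2)\,dk}{(1-\beta_1k^2)(1-\beta_2k^2)},\qquad b_0,b_1\in\mathbb C,$$

for fixed $\beta_1,\beta_2\in\mathbb C$. After rescaling $k$, the pair $(\beta_1,\beta_2)$ is one of those in the table.

*Step 3: the embedding.* The two functions in the corresponding row of the table map $\Gamma$ into a two-dimensional group $\mathbb J$.

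An additive coordinate of $\mathbb G'$ vanishes at $k=0$ and has an exact differential in the above space. It is therefore a linear combination of the additive functions in that row. A multiplicative coordinate is a unit on $\Gamma$, equals 1 at $k=0$ and is inverted by $k\mapsto-k$. It is therefore a monomial in the multiplicative functions in that row.

So the inclusion $\Gamma\subset\mathbb G'$ factors through a homomorphism $\mathbb J\to\mathbb G'$. The composite $\operatorname{Sym}^2\Gamma\to\mathbb J\to\mathbb G'$ is birational, so this homomorphism is an isomorphism.

It follows that $\varphi$ equals $f$ up to a constant and the exponential of a linear form. The pull-back of $\varphi$ to $\mathbb G$ is a reduced equation of $V$, and $V$ is the whole zero set of $F$. The units on $\mathbb G$ are constant multiples of exponentials of linear forms. Hence $F=c_0e^{L}f^d$ with $L$ linear. Since $F$ and $f$ are odd, $L=0$ and $d$ is odd. $\square$

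## 4. The $N$-supersoliton solutions

Let $p_1,\dots,p_N$ be zeros of $f$ with finite parameters $k_1,\dots,k_N$. Put

$$\Pi(\mu)=\prod_i(1+\mu k_i)=E(\mu^2)+\mu\,O(\mu^2),\qquad
B(k)=\frac{O(\beta_1)E(\beta_2)-O(\beta_2)E(\beta_1)}{\beta_1-\beta_2}.$$

Then $B$ is a polynomial in $k,\beta_1,\beta_2$. For signs $\epsilon_i=\pm1$ we have

$$f\Big(\sum_i\epsilon_ip_i\Big)=\kappa\,B(\epsilon_1k_1,\dots,\epsilon_Nk_N),\tag{4.1}$$

where, for types I to IV respectively,

$$\kappa=-3,\qquad -\frac4{\prod(1-k_i^2)},\qquad-\prod\cosh u_i,\qquad c(c^2-1)\prod\cosh u_i\cosh z_i .$$

Since $\kappa$ is even in each $p_i$, it suffices to check (4.1) with all signs positive.

- Type I is Newton's identity $(\sum k_i)^3-\sum k_i^3=3(e_1e_2-e_3)$ for the elementary symmetric functions.
- Type II follows from $e^{\sum u_i}=\Pi(1)/\Pi(-1)$ and $\sum\sinh u_i=\Pi'(1)/\Pi(1)+\Pi'(-1)/\Pi(-1)$.
- Types III and IV follow from $\cosh\sum z_i=E(1)\prod\cosh z_i$ and $\sinh\sum z_i=O(1)\prod\cosh z_i$, valid when $\tanh z_i=k_i$, and from the same formulas with $ck_i$ in place of $k_i$.

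For $N=2$ and $N=3$,

$$B=-k_1k_2(k_1+k_2),\qquad B=-(k_1+k_2)(k_1+k_3)(k_2+k_3).\tag{4.2}$$

In particular, $a_{ij}=(k_i-k_j)/(k_i+k_j)$ for all four types.

**Theorem 5.** *Let $F=f$ be one of the symbols (1.1). Suppose $k_i+k_j\ne0$ and $l_i+l_j\ne0$ for all $i,j$, including $i=j$. Then for every $N$ the function*

$$\tau=\sum_{I\subset\{1,\dots,N\}}a_I\,(I)\prod_{i\in I}\alpha_i,\qquad a_I=\prod_{i<j\in I}\frac{k_i-k_j}{k_i+k_j},\tag{4.3}$$

*solves (2.1).*

*Proof.* Say that a function of $\epsilon\in\{\pm1\}^N$ has *level* $j$ if it is a combination of products of $j$ distinct signs. Functions of different levels are orthogonal. Shi [16] used this orthogonality for the bosonic equations of type I. The additional ingredient needed here is Step 2.

In Steps 1–3 let $N$ be even. Put

$$J=\{i:\epsilon_i=1\},\qquad \chi=\prod_i\epsilon_i^{\,i},\qquad \Delta(k)=\prod_{i<j}(k_i-k_j).$$

*Step 1: $h(\epsilon)=B(\epsilon k)\Delta(\epsilon k)$ has level $N/2+1$.* By Vandermonde's formula, $(\mu-\mu')\Pi(\mu)\Pi(\mu')\Delta(k)$ equals, up to sign, the determinant with rows

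$$(k_i^{\,j})_j\quad(1\le i\le N),\qquad \big((-\mu)^{N+1-j}\big)_j,\qquad\big((-\mu')^{N+1-j}\big)_j,$$

where $0\le j\le N+1$. Take the part that is odd in both $\mu$ and $\mu'$. For the product it is $-\mu\mu'(\mu^2-\mu'^2)B\Delta$, with $\beta_1=\mu^2$ and $\beta_2=\mu'^2$. In the determinant, the last two rows then use only columns with even $j$. So every monomial of $B\Delta$ has exactly $N/2+1$ odd exponents. As $B$ is polynomial in $\beta_1,\beta_2$, this holds for all their values.

*Step 2: $\Sigma(\epsilon)=\chi\,S(J)\cdot(J^c)$ has level $N/2-1$.* Let $\vartheta$ be a new odd constant, so that $\delta=\vartheta\mathcal D$ is an even derivation. Introduce an index $\circ$ with $\omega_{i\circ}=\delta g_i$ and $\omega_{\star\circ}=0$. The standard derivative rules for Pfaffians [20] are

$$\delta\operatorname{Pf}(J)=\operatorname{Pf}(J,\star,\circ),\qquad\delta\operatorname{Pf}(J,\star)=\operatorname{Pf}(J,\circ).\tag{4.4}$$

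To check them, put $\Omega=\exp\sum_{i<j}\omega_{ij}\mathsf e_i\mathsf e_j$ and $g=\sum g_i\mathsf e_i$ in an exterior algebra. By (2.2), $\delta\Omega=(\delta g)g\Omega$ and $\delta(g\Omega)=(\delta g)\Omega$. Comparing coefficients gives (4.4).

For any skew matrix with indices $1,\dots,2M$,

$$\operatorname{Pf}\Big(\frac{\epsilon_a+\epsilon_b}2\,\omega_{ab}\Big)=\Big(\prod_a\epsilon_a^{\,a}\Big)\operatorname{Pf}(\{a:\epsilon_a=1\})\operatorname{Pf}(\{a:\epsilon_a=-1\}),\tag{4.5}$$

where Pfaffians of odd order are zero. Indeed, the matrix on the left splits into two blocks. The sign of the shuffle, times the sign from negating the second block, is $\prod_a\epsilon_a^{\,a}$. Expanding the left side over pairings shows that it has level $M$.

Apply (4.5) with $\star=N+1$ and $\circ=N+2$. Multiply by $\epsilon_\star\epsilon_\circ$ and sum over these two signs. The left side becomes a function of level $N/2-1$. The right side becomes

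$$
\begin{aligned}
\chi\big[&\operatorname{Pf}(J,\star,\circ)\operatorname{Pf}(J^c)-\operatorname{Pf}(J)\operatorname{Pf}(J^c,\star,\circ)\\
&+\operatorname{Pf}(J,\circ)\operatorname{Pf}(J^c,\star)-\operatorname{Pf}(J,\star)\operatorname{Pf}(J^c,\circ)\big],
\end{aligned}
$$

which is $\vartheta\Sigma$ by (4.4).

*Step 3: the coefficient of $\alpha_1\cdots\alpha_N$.* We have $a_Ja_{J^c}=\chi\,\Delta(\epsilon k)/\prod_{i<j}(k_i+k_j)$. By (4.1), the coefficient in question is a constant multiple of $\sum_\epsilon h(\epsilon)\Sigma(\epsilon)$. This sum vanishes because the levels differ. The argument used $k_i+k_j\neq0$ and $l_i+l_j\neq0$ only for $i\ne j$.

*Step 4: all other coefficients.* The product $a_I(I)$ does not depend on the order of $I$. If a soliton is listed twice, the terms containing both copies vanish, so the only effect on (4.3) is $\alpha_i\mapsto\alpha_i+\alpha_i'$. If we add the soliton with $p_0=0$ and $\zeta_0=0$, then $a_{i0}=1$ and $(I,0)=(I)$, so $\tau$ is multiplied by $1+\alpha_0$.

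Given a monomial in the amplitudes, list each soliton as often as its amplitude occurs. Add the soliton $p_0$ if the list has odd length. The coefficient of the monomial is then, up to a power of two, the coefficient treated in Step 3 for this list. $\square$

**Theorem 6.** *Let $F=f^d$ with $d\ge3$ odd, and let $V$ be a curved component. Then (2.1) has three supersolitons on $V$, but not four.*

*Proof.* By (4.1) and (4.2), $f$ satisfies (3.1), and hence so does $f^d$. Theorem 1 gives three supersolitons. By Theorem 3, $V$ is the whole zero set of $f$.

Suppose there are four. The proof of Theorem 1 gives $A_I\prod_{i\in I}g_i=a_I^d\,(I)$ for $|I|\le3$. The coefficient of $\alpha_1^2\alpha_2^2\alpha_3\alpha_4$ in Theorem 5 gives $S(1234)\cdot(12)=S(123)\cdot(124)$. By (2.3), the same monomial in the present equation then forces the same formula for $|I|=4$. Since $d$ is odd, the coefficient of $\alpha_1\alpha_2\alpha_3\alpha_4$ gives

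$$\sum_\epsilon h(\epsilon)^d\,\Sigma(\epsilon)=0.$$

By Steps 1 and 2 above, we may write

$$h=\epsilon_1\epsilon_2\epsilon_3\epsilon_4\sum_i h_i\epsilon_i,\qquad\Sigma=\sum_i\Sigma_i\epsilon_i .$$

The condition becomes $\sum_i\hat h_i\Sigma_i=0$, where $\hat h_i$ is the coefficient of $\prod_{j\ne i}\epsilon_j$ in $(\sum_j h_j\epsilon_j)^d$. Each $\hat h_i$ is divisible by $\prod_{j\ne i}h_j$.

Fix generic $p_1,p_2,p_3$, put $\zeta_4=0$, and let $p_4\to0$ along a curve in $V$ with parameter $k_4$. At $k_4=0$ the function $h$ does not depend on $\epsilon_4$. So there $h_1=h_2=h_3=0$, while $h_4\ne0$ by (4.2). By symmetry no $h_i$ is the zero polynomial. Hence $h_1,h_2,h_3$ vanish to finite positive orders in $k_4$, and

$$\hat h_1=d(d-1)\,h_2h_3h_4^{d-2}\,(1+o(1)),$$

with similar formulas for $\hat h_2$ and $\hat h_3$. The coefficient $\hat h_4$ is divisible by $h_1h_2h_3$ and vanishes to higher order than each of them.

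Dividing the condition by the lowest power of $k_4$ gives a nontrivial linear relation among $\Sigma_1,\Sigma_2,\Sigma_3$ at $p_4=0$. At that point $\Sigma$ does not depend on $\epsilon_4$, so its values lie in the span of $\Sigma_1,\Sigma_2,\Sigma_3$. Up to sign, those values include $\Xi_ig_1g_2g_3$ for $i=1,2,3$. These are linearly independent, a contradiction. $\square$

For type I, the failure of four solitons also follows from [16] by setting the odd parameters to zero.

Theorems 1–6 together give the main result.

**Theorem 7.** *Let $V$ be a curved component of $\{F=0\}$.*

1. *Equation (2.1) has three supersolitons on $V$ if and only if $n=1$ and $F=c_0f^d$, with $d$ odd and $f$ in the list (1.1).*
2. *It has four supersolitons on $V$ if and only if, in addition, $d=1$.*
3. *In that case it has $N$ supersolitons on $V$ for every $N$, given by (4.3).*

**Remark 1.** For differential equations only type I occurs. With $\mathcal D^2=\partial_y$ the equation is

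$$P_{f,\theta}(q)=\mathcal Dq_t+\mathcal Dq_{3x}+3q_{2x}\mathcal Dq_x=0.\tag{4.6}$$

There are three cases:

- If $\partial_y$ is proportional to $\partial_x$, it is the supersymmetric KdV equation.
- If $\partial_y$ is another combination of $\partial_x$ and $\partial_t$, it is the supersymmetric Ito equation, possibly with a drift term.
- If $\partial_y$ is independent of $\partial_x$ and $\partial_t$, it is the supersymmetric BLMP equation.

Every other polynomial with a nonlinear irreducible factor fails to have four supersolitons. The Sawada–Kotera and Hirota–Satsuma extensions of [4] already fail at three, although their bosonic limits are integrable.

## 5. Bäcklund transformations and Lax pairs

We now split the two-field condition of [12] for all equations in the list (1.1) at once. Attach to each $f$ an even function $H$ and odd functions $G$ and $M$:

| Type | $H$ | $G$ | $M$ |
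|---|---|---|---|
| I | $1$ | $x$ | $3x$ |
| II | $1$ | $\sinh(u/2)$ | $4\sinh(u/2)$ |
| III | $\cosh u$ | $\sinh u$ | $x$ |
| IV | $\sinh u\sinh z-c\cosh u\cosh z$ | $\sinh u$ | $(c^2-1)\sinh z$ |

The binomial formula and the addition formulas for $\sinh$ and $\cosh$ give, in each case,

$$K(a,b):=f(a)H(b)-f(b)H(a)=H(0)f(a-b)+G(a)G(b)M(a-b).\tag{5.1}$$

For $\rho\in\mathbb C^m$ write $f_\rho=f(D+\rho)$, and define $G_\rho$ and $H_\rho$ in the same way. When $G$ contains half-steps, equations involving it are imposed at the corresponding midpoints of the lattice.

**Theorem 8.** *For all even $\tau,\tilde\tau$ and all $\rho$,*

$$
\begin{aligned}
&(H\tau\cdot\tau)(Sf\,\tilde\tau\cdot\tilde\tau)-(H\tilde\tau\cdot\tilde\tau)(Sf\,\tau\cdot\tau)\\
&\qquad=2S\,(f_\rho\tilde\tau\cdot\tau)\cdot(H_\rho\tilde\tau\cdot\tau)-2M(D)\,(SG_\rho\tilde\tau\cdot\tau)\cdot(G_\rho\tilde\tau\cdot\tau).
\end{aligned}\tag{5.2}
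$$

*Consequently, suppose that $\tau$ solves $Sf(D)\tau\cdot\tau=0$ and that $H\tau\cdot\tau$ is invertible. Then every $\tilde\tau$ satisfying*

$$f(D+\rho)\,\tilde\tau\cdot\tau=0,\qquad S\,G(D+\rho)\,\tilde\tau\cdot\tau=0\tag{5.3}$$

*is also a solution.*

*Proof.* Multiply (5.2) by $\vartheta$, so that $\mathcal D$ is replaced by the even derivation $\delta$. Both sides have constant coefficients, are quadratic in $\tilde\tau$ and in $\tau$, and contain $\delta$ once. It suffices to compare their symmetrized symbols.

Give the two factors $\tilde\tau$ wave vectors $p_1,p_2$, and the two factors $\tau$ wave vectors $p_3,p_4$. Let $\lambda_i$ be independent symbols for $\delta$, and put $p_{ij}=p_i-p_j$. Translating $p_1$ and $p_2$ by $\rho$ reduces the claim to $\rho=0$. Both sides then change sign under $\tau\leftrightarrow\tilde\tau$, so it is enough to compare the coefficients of $\lambda_1$.

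Put $G'=G(p_{13})G(p_{24})$, $G''=G(p_{14})G(p_{23})$ and $p_\pm=p_{12}\pm p_{34}$. The identity to be proved is

$$2f(p_{12})H(p_{34})=K(p_{13},p_{24})+K(p_{14},p_{23})-G'M(p_+)-G''M(p_-).\tag{5.4}$$

The left side is $K(p_{12},p_{34})+K(p_{12},-p_{34})$. Since $G$ is a linear form or the hyperbolic sine of one, $G(p_{12})G(p_{34})=G'-G''$. Also $p_{13}-p_{24}=p_-$ and $p_{14}-p_{23}=p_+$. By (5.1), both sides of (5.4) equal

$$H(0)\,[f(p_-)+f(p_+)]+(G'-G'')\,[M(p_-)-M(p_+)].\qquad\square$$

**Remark 2.** In Bell form, (5.3) is $\mathcal Y_{f_\rho}(v,w)=\mathcal Y_{G_\rho,\theta}(v,w)=0$. Take type I with $\partial_y=\partial_x$, and let $\rho$ have components $x=-\lambda$, $t=\lambda^3$. This gives the system (4.11) of [12], on which their Theorem 8 rests. For every type, the choice $\tau=1$, $\rho=-p_1$ admits the one-soliton solution $\tilde\tau=1+\alpha_1g_1$.

The Hopf–Cole substitution $\tilde\tau=\psi\tau$ makes (5.3) linear in $\psi$. In the differential case this gives a Lax pair for every direction $y$. We include the short verification; the case $\partial_y=\partial_x$ is treated in [12].

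**Theorem 9.** *Put $\nabla=\partial_x-\lambda$ and*

$$L_1=\mathcal D\nabla+(\mathcal Dq_x),\qquad L_2=\partial_t+\lambda^3+\nabla^3+3q_{2x}\nabla .$$

*For type I and $\rho$ as in Remark 2, the system (5.3) is $L_1\psi=L_2\psi=0$. Moreover,*

$$[L_2,L_1]+3q_{3x}L_1=\partial_xP_{f,\theta}(q),$$

*where the right side acts by multiplication. So the system is compatible on solutions of (4.6).*

*Proof.* The first statement follows on dividing (5.3) by $\tau^2$. Put $\Phi=\mathcal Dq_x$. Then

$$[L_2,\Phi]=\Phi_t+\Phi_{3x}+3\Phi_{2x}\nabla+3\Phi_x\nabla^2+3q_{2x}\Phi_x,$$

$$[L_2,\mathcal D\nabla]=-3\Phi_{2x}\nabla-3\Phi_x\nabla^2-3q_{3x}\mathcal D\nabla .$$

Adding these and $3q_{3x}L_1$ leaves $\Phi_t+\Phi_{3x}+3(q_{2x}\Phi)_x$, which is $\partial_xP_{f,\theta}(q)$. $\square$

## 6. Concluding Remarks

We have classified the equations $P_{F,\theta}(q)=0$ that have multi-supersoliton solutions on a curved dispersion component. Free fermionic parameters force the four terms of Hirota's three-soliton condition to be equal after normalization, and this leaves only the list (1.1) and its odd powers. The two-field method of [12] then yields a Bäcklund transformation for every equation in the list, including the three differential-difference types.

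Several cases lie outside these results.

1. We have not classified symbols all of whose components are flat.
2. Theorem 2 concerns the single product $S_1\cdots S_n$. It does not cover sums such as $S_1F_1+S_2F_2$, or systems with several tau functions, such as the supersymmetric sine-Gordon and $\mathcal N=2$ KdV equations.
3. We have checked the compatibility of the linear system only for type I, and we have not constructed conservation laws beyond those in [12].

The four curves in Section 3.3 are degenerate theta divisors of genus two. It is natural to ask whether the entire solutions of (3.1) with curved zero set all come from genus two sigma functions and their degenerations.
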